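\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=1in,right=1in]{geometry}
\usepackage[round]{natbib}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\ri}{{\rm i}}
\newcommand{\curl}{\operatorname{curl}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{The anisotropic Onsager threshold for the 3D Euler equations on $\T^2\times\R_+$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much regularity along a flat wall, and how much across it, is needed for energy conservation in the incompressible Euler equations with forces in $L^1(0,T;L^2)$. Suppose that a weak solution on $\T^2\times\R_+$ has $\alpha$ tangential derivatives and $\beta\le\alpha$ normal derivatives, measured by increments in $L^3$. We show that it conserves energy if
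\[
2\alpha+\beta>1,
\]
with no further assumption at the boundary or on the pressure. In particular, just over half a tangential derivative suffices on its own.

We then show that this condition is sharp. Whenever $2\alpha+\beta<1$ there is a bounded solution, with arbitrarily small force, that loses all of its energy at one instant. The tangential Onsager exponent is therefore $1/2$ and not $1/3$. The construction folds a shear flow into ever finer shear flows by means of small waves with moving critical layers.

The same line separates the absence of anomalous dissipation from its occurrence for the Navier--Stokes equations with the no-slip boundary condition.
\end{abstract}

\section{Introduction}

Smooth solutions of the incompressible Euler equations
\begin{equation}\label{euler}
\partial_tu+(u\cdot\nabla)u+\nabla p=f,\qquad\nabla\cdot u=0
\end{equation}
satisfy the energy balance
\begin{equation}\label{balance}
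\tfrac12\|u(t)\|_{L^2}^2=\tfrac12\|u(0)\|_{L^2}^2+\int_0^t\langle f,u\rangle\rd s .
\end{equation}
We say that a weak solution \emph{conserves energy} if \eqref{balance} holds for every $t$. Throughout we take $f\in L^1(0,T;L^2)$, so that the work done by the force is defined for every solution of finite energy. \cite{O} conjectured that, for $f=0$, one third of a derivative is the threshold for energy conservation.

In the absence of boundaries, conservation above this threshold is due to \cite{E} and \cite{CET}. It was refined by \cite{DR}, \cite{CCFS}, and \cite{Sh}, whose work shows that
\begin{equation}\label{iso}
\lim_{|y|\to0}\frac1{|y|}\int_0^T\!\!\int|u(x+y)-u(x)|^3\rd x\rd t=0
\end{equation}
is sufficient. Non-conservative solutions below the threshold were constructed by \cite{I}, and in two dimensions by \cite{GR}. For forced flows, \cite{BD} and \cite{BCCDS} obtained anomalous dissipation in the vanishing viscosity limit, the latter up to Onsager's exponent.

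\cite{RRS} treated the domain $D_+=\T^2\times\R_+$ by reflecting the solution in the wall. They assumed \eqref{iso} in the interior, together with boundedness near the wall and continuity on it. Curved boundaries were treated by \cite{BT}, \cite{BTW}, and \cite{DN}. The last two papers, and \cite{CLW}, also give conditions that exclude anomalous dissipation for no-slip solutions; these include separate hypotheses near the wall.

All of these criteria ask for the same regularity in every direction. Flows near a wall, however, are layered. Every shear flow $U(x_3)e_1$ is a conservative solution, however rough $U$ may be. Moreover, a no-slip boundary layer under a slipping outer flow cannot have more than a third of a normal derivative in $L^3$ uniformly in the viscosity. It is therefore natural to ask how tangential regularity can be traded against normal regularity. Anisotropic criteria are known for the hydrostatic equations \citep{BMT}, for equations with horizontal viscosity \citep{DW,L}, and for Euler solutions whose components have different isotropic regularity \citep{WWY}. To our knowledge the threshold for direction-dependent regularity in \eqref{euler} has not been identified.

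In this paper we find it. Write $x=(x',x_3)$ and $\delta_yu(x)=u(x+y)-u(x)$, and let $\|\cdot\|_p$ be the $L^p$ norm in space and time. For $0\le\beta\le\alpha\le1$ let $X^{\alpha,\beta}$ be the space with norm
\[
\|u\|_3+\sup_{y_3=0}|y|^{-\alpha}\|\delta_yu\|_3+\sup_{a>0}a^{-\beta}\|\delta_{ae_3}u\|_3 .
\]
When $\beta=0$ this imposes no normal regularity. We prove the following on $D_+$.
\begin{itemize}
\item If $2\alpha+\beta>1$ then every weak solution in $X^{\alpha,\beta}$ conserves energy (Theorem \ref{wall}). If also $\beta>0$, then no-slip Navier--Stokes solutions that are bounded in $X^{\alpha,\beta}$ have no anomalous dissipation (Theorem \ref{noanomaly}).
\item If $2\alpha+\beta<1$ then both statements fail, for forces that are arbitrarily small in $L^1(0,T;L^2)$ (Theorems \ref{loss} and \ref{anomaly}).
\end{itemize}
On $\T^3$, with a different exponent in each direction, $\alpha_1\ge\alpha_2\ge\alpha_3$, the threshold is $2\alpha_2+\alpha_3=1$ (Corollary \ref{three}).

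The expression $2\alpha+\beta$ reflects the interaction of one layered mode with two waves. A shear flow of amplitude $\lambda^{-\beta}$ and frequency $\lambda$ can exchange energy with waves of amplitude $\lambda^{-\alpha}$ at the rate $\lambda^{1-2\alpha-\beta}$. The main part of the paper shows that the equations can sustain this rate through infinitely many scales. For $\alpha>1/3$ the waves are too weak to carry a cascade themselves, so the energy has to stay in the shear flow while the waves rearrange it. We arrange this using critical layers that sweep across the flow.

Several classical ideas enter the construction. The constancy of the wave stress between critical layers goes back to \cite{EP}, and translating nonlinear critical layers were studied asymptotically by \cite{HC}. Inside each layer we prescribe the wave and solve for the vorticity as a function of the particle Hamiltonian, in the manner of \cite{BGK}.

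The force cannot be dropped from our examples. For $f=0$, sharpness in the range $\alpha>1/3$ remains open.

\section{Energy conservation without boundaries}

In this section $D$ is $\T^2\times\R$ or $\T^3$, where $\T=\R/2\pi\Z$.

\subsection{Weak solutions and the energy flux}

Let $\Omega$ be $D$ or $D_+$. We write $H(\Omega)$ for the closure in $L^2$ of the smooth divergence-free fields with compact support in $\Omega$.

\begin{definition}\label{weak}
A weakly continuous $u\colon[0,T]\to H(\Omega)$ is a weak solution of \eqref{euler} if
\begin{equation}\label{weakform}
\langle u(t),\psi(t)\rangle-\langle u(0),\psi(0)\rangle=\int_0^t\langle u,\partial_t\psi\rangle+\langle u\otimes u:\nabla\psi\rangle+\langle f,\psi\rangle\rd s
\end{equation}
for every $t$ and every smooth divergence-free $\psi$ with compact support in $\overline\Omega\times[0,T]$ and with $\psi_3=0$ on $\partial\Omega$.
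\end{definition}

We use a tangential and a full modulus of continuity,
\[
\omega_p(\ell)=\sup_{|y|\le\ell,\ y_3=0}\|\delta_yu\|_p,\qquad m(\ell)=\sup_{|y|\le\ell,\ y_3\ge0}\|\delta_yu\|_3,
\]
and we abbreviate $\omega=\omega_3$. These functions are non-decreasing and subadditive, and $m(\ell)\to0$ as $\ell\to0$ for every $u\in L^3$.

Let $\varrho$ be an even mollifier supported in $B(0,1/2)$, let $\varphi=\varrho\star\varrho$, and denote rescaling to length $\ell$ by a subscript. For a weak solution $u\in L^3$ on $D$, the function $\varrho_\ell\star u$ is absolutely continuous into $L^2$. Its derivative is the Leray projection of $\varrho_\ell\star(f-\nabla\cdot(u\otimes u))$. Pairing this with $\varrho_\ell\star u$ and using the identity of \cite{DR} (see also Section 2.4 of \citealp{RRS}) gives
\begin{equation}\label{flux}
\tfrac12\|\varrho_\ell\star u(t)\|_{L^2}^2-\tfrac12\|\varrho_\ell\star u(0)\|_{L^2}^2=\int_0^t\langle f,\varphi_\ell\star u\rangle\rd s-\tfrac14\Pi(u,u,u),
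\end{equation}
where
\[
\Pi(a,b,c)=\int_0^t\!\!\int_D\int_{\R^3}(\nabla\varphi_\ell(y)\cdot\delta_ya)\,(\delta_yb\cdot\delta_yc)\rd y\rd x\rd s .
\]
So energy is conserved if $\Pi(u,u,u)\to0$ along some sequence $\ell\to0$.

\subsection{An anisotropic estimate for the flux}

Let $\nabla'$ be the gradient in $x'$, and put $[a]=\sup_{|y|\le\ell}\|\delta_ya\|_3$ and $\{a\}=\|\nabla'a\|_3$.

\begin{lemma}
If $\nabla\cdot a=0$ then
\begin{align}
|\Pi(a,b,c)|&\le C\ell^{-1}[a][b][c],\label{crude}\\
|\Pi(a,b,c)|&\le C\big(\{a\}[b][c]+[a]\{b\}[c]+[a][b]\{c\}\big).\label{fine}
\end{align}
\end{lemma}

\begin{proof}
The first bound is H\"older's inequality. For the second, integrate by parts in $y'$ in the terms containing $\partial_1\varphi_\ell$ and $\partial_2\varphi_\ell$. The remaining term contains $\partial_3\varphi_\ell\,\delta_ya_3$. Since $\partial_3a_3=-\nabla'\cdot a'$, we have $\|\delta_ya_3\|_3\le C\ell\{a\}$.
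\end{proof}

Let $S_j$ be the Fourier multiplier in $x'$ with symbol $\vartheta(2^{-j}k)$, where $\vartheta$ is smooth, even, equal to one for $|k|\le1$, and zero for $|k|\ge2$. For $j\le-1$ the operator $S_j$ is the average over $\T^2$. Writing $S_j$ as a convolution and using the subadditivity of $\omega_p$, we obtain
\begin{equation}\label{LP}
\|u-S_ju\|_p+2^{-j}\|\nabla'S_ju\|_p\le C\omega_p(2^{-j}),\qquad[S_ju]\le Cm(\ell).
\end{equation}

\begin{theorem}\label{free}
A weak solution $u\in L^3$ on $D$ conserves energy if either
\begin{equation}\label{cond1}
\liminf_{\ell\to0}\ m(\ell)\int_\ell^1\frac{\omega(r)^2}{r^2}\rd r=0,
\end{equation}
or
\begin{equation}\label{cond2}
u\in L^\infty\quad\text{and}\quad\int_0^1\frac{\omega_2(r)^2}{r^2}\rd r<\infty .
\end{equation}
\end{theorem}

\begin{proof}
Write $\Pi(v)=\Pi(v,v,v)$, take $\ell\le1/2$, and choose $J$ with $2^{-J}\le\ell<2^{1-J}$. By \eqref{fine} we have $\Pi(S_{-1}u)=0$, and so
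\[
\Pi(u)=\sum_{j=0}^JI_j+I,\qquad I_j=\Pi(S_ju)-\Pi(S_{j-1}u),\quad I=\Pi(u)-\Pi(S_Ju).
\]

The difference $I_j$ is a sum of three terms. In each of them one argument is $(S_j-S_{j-1})u$, which has tangential frequencies $|k|>2^{j-1}$. Split each of the other two arguments into $S_{j-3}u$ and a remainder. The term in which both are replaced by $S_{j-3}u$ vanishes on integration in $x'$, since $S_{j-3}u$ has frequencies $|k|<2^{j-2}$.

In every other term, two of the arguments have $L^3$ norm at most $C\omega(2^{-j})$. All three arguments satisfy $\{\cdot\}\le C2^j\omega(2^{-j})$ and $[\cdot]\le Cm(\ell)$. Hence \eqref{fine} gives
\begin{equation}\label{Ij}
|I_j|\le C\,2^j\omega(2^{-j})^2\,m(\ell).
\end{equation}
The same splitting, with $u-S_Ju$ as the first factor and \eqref{crude} in place of \eqref{fine}, gives $|I|\le C2^J\omega(2^{-J})^2m(\ell)$. Summing,
\[
|\Pi(u)|\le Cm(\ell)\int_\ell^1\frac{\omega(r)^2}{r^2}\rd r,
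\]
which proves the result under \eqref{cond1}.

Under \eqref{cond2} we repeat the argument with H\"older exponents $(2,2,\infty)$, placing the factor that gave $m(\ell)$ in $L^\infty$. This yields $|I_j|\le C\|u\|_\infty2^j\omega_2(2^{-j})^2$, and the same bound for $I$ with $j=J$. These bounds are summable in $j$, and each fixed $I_j$ tends to zero with $\ell$ by \eqref{Ij}. Hence $\Pi(u)\to0$.
\end{proof}

\section{Energy conservation on $\T^2\times\R_+$}

\subsection{Reflection in the wall}

We use the extension $u_E$ of \cite{RRS}, in which $u'=(u_1,u_2)$ is even in $x_3$ and $u_3$ is odd. No condition is needed at the wall, because incompressibility controls the odd component.

\begin{theorem}\label{wall}
A weak solution $u\in L^3$ on $D_+$ that satisfies \eqref{cond1} or \eqref{cond2} conserves energy. In particular, this is the case if $u\in X^{\alpha,\beta}$ and $2\alpha+\beta>1$.
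\end{theorem}

\begin{proof}
If $\psi$ is a test function on $\T^2\times\R$, then the sum of $\psi$ and its mirror image is a test function on $D_+$. So $u_E$ is a weak solution with force $f_E$. Its tangential moduli are those of $u$ up to a constant factor. By Theorem \ref{free} it remains to show that $\|\delta_{ae_3}u_E\|_3\le Cm(\ell)$ for $0<a\le\ell$.

For the even components, the only new contribution is the integral of $|u'(x',z)-u'(x',a-z)|^3$ over $0<z<a$. Compare both values with $u'(x',\tilde z)$ and average over $a<\tilde z<2a$. This bounds the integral by $Cm(2a)^3$. For the odd component, incompressibility and \eqref{LP} give, with $J$ as before,
\[
\|\delta_{ae_3}(u_E)_3\|_3\le2\|u_E-S_Ju_E\|_3+C\ell\|\nabla'S_Ju_E\|_3\le C\omega(\ell)\le Cm(\ell).
\]

Finally, let $u\in X^{\alpha,\beta}$ with $2\alpha+\beta>1$. If $\alpha>1/2$ then the integral in \eqref{cond1} is bounded and $m(\ell)\to0$. Otherwise the expression in \eqref{cond1} is at most $C\ell^{2\alpha+\beta-1}\log(1/\ell)$.
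\end{proof}

Since $\omega\le m$, condition \eqref{cond1} holds whenever $m(\ell)=o(\ell^{1/3})$. Theorem \ref{wall} therefore contains the main theorem of \cite{RRS}, whose hypotheses are shown there to imply this bound.

\subsection{No-slip solutions at small viscosity}

We now add $\nu\Delta u$ to the right-hand side of \eqref{euler} and impose $u=0$ on $\partial D_+$. A limit of such solutions satisfies \eqref{weakform} at first only for test functions that vanish near the wall. The next lemma, which uses the corrector of \cite{K}, excludes a residual wall friction.

\begin{lemma}\label{friction}
Let $u\in L^3$ be weakly continuous into $H(D_+)$, and suppose that $\omega(r)\le Cr^\alpha$ for some $\alpha>1/3$. If \eqref{weakform} holds for test functions that vanish near the wall, then $u$ is a weak solution.
\end{lemma}

\begin{proof}
We may assume that $\alpha<1/2$. Given a test function $\psi$, put $\Gamma=\int_0^{x_3}\psi'\rd z$, so that $\psi=(\partial_3\Gamma,-\nabla'\cdot\Gamma)$. Let $\chi$ be smooth, equal to one on $[-1/2,1/2]$, and supported in $[-1,1]$. Define $\psi_a$ by replacing $\Gamma$ with $\chi(x_3/a)\Gamma$. Then $\psi-\psi_a$ is a test function that vanishes near the wall, so it suffices to show that every term of \eqref{weakform} tends to zero for $\psi_a$ as $a\to0$.

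The field $\psi_a$ is supported in $\{x_3\le a\}$. It is bounded, as are all its first derivatives except $\partial_3\psi_a'$. So the only term to consider is $a^{-1}\iint u_3g$, where $g=a\,u'\cdot\partial_3\psi_a'$. The function $g$ is supported in $\{x_3\le a\}$, and its tangential modulus in $L^3$ is at most $Cr^\alpha$, uniformly in $a$.

Since $u(t)\in H(D_+)$, we have $S_ju_3=-\int_0^{x_3}\nabla'\cdot S_ju'\rd z$. Hence $S_{-1}u_3=0$, and the $L^3$ norm of $(S_j-S_{j-1})u_3$ on $\{x_3\le a\}$ is at most $C\min(1,2^ja)2^{-j\alpha}$. This function is orthogonal to $S_{j-2}g$. By H\"older's inequality on the layer,
\[
\frac1a\left|\iint u_3g\right|\le Ca^{-2/3}\sum_{j\ge0}\min(1,2^ja)\,2^{-2j\alpha}\le Ca^{2\alpha-2/3}\to0.\qedhere
\]
\end{proof}

\begin{theorem}\label{noanomaly}
Let $u^\nu$ be no-slip Leray--Hopf solutions on $D_+$, with $u^\nu(0)\to u_0$ in $L^2$ and $f^\nu\to f$ in $L^1(0,T;L^2)$ as $\nu\to0$. Suppose that $u^\nu$ is bounded in $X^{\alpha,\beta}$, where $\beta>0$ and $2\alpha+\beta>1$. Then
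\[
\nu\int_0^T\|\nabla u^\nu\|_{L^2}^2\rd t\to0 .
\]
\end{theorem}

\begin{proof}
The energy inequality bounds $u^\nu$ in $L^\infty(0,T;L^2)$, and the equation gives weak equicontinuity in time. So every sequence has a subsequence along which $u^\nu(t)\rightharpoonup u(t)$ in $H(D_+)$, uniformly in $t$. Since $\beta>0$, spatial translations are equicontinuous in $L^3$, and so the convergence is strong in $L^2(0,T;L^2_{\rm loc})$.

The limit belongs to $X^{\alpha,\beta}$ and satisfies \eqref{weakform} for test functions that vanish near the wall. We have $\alpha>1/3$, so $u$ conserves energy by Lemma \ref{friction} and Theorem \ref{wall}. The energy inequality and weak lower semicontinuity now give
\[
\limsup\nu\int_0^T\|\nabla u^\nu\|_{L^2}^2\rd t\le\tfrac12\|u_0\|_{L^2}^2+\int_0^T\langle f,u\rangle\rd t-\tfrac12\|u(T)\|_{L^2}^2=0.\qedhere
\]
\end{proof}

For $\beta\le1/3$ the hypothesis allows boundary layers such as $1-\e^{-x_3/\sqrt\nu}$.

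\section{Folding a shear flow}

In this section the flow is planar, with coordinates $(x,z)\in\mathcal C=\T\times(\R/4\Z)$ and velocity $u=(u_1,u_3)$. We write $\nabla^\perp\psi=(\partial_z\psi,-\partial_x\psi)$ and $\curl u=\partial_zu_1-\partial_xu_3$. A \emph{solution} consists of a divergence-free $u$ that is Lipschitz in space and time, a pressure $p$ that is Lipschitz in space, and the force $f$ defined by \eqref{euler}.

Let $Z$ be the $4$-periodic triangle wave with $Z(z)=z$ on $[-1,1]$ and $Z(2-z)=Z(z)$. Our aim is to pass from the shear flow $Z(z)e_1$ to the shear flow $-Z(3z)e_1$, using a small force and staying close to shear flows throughout.

\begin{proposition}\label{fold}
There are constants $C$ and $K$ with the following property. For all sufficiently small $w>0$ and all $0<\eps\le w^K$ there is a solution on $\mathcal C\times[0,T_*]$, with $T_*\le w^{-K}\eps^{-2}$, such that
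\begin{itemize}
\item[(i)] $u(0)$ and $u(T_*)$ are smooth shear flows of mean zero, uniformly within $Cw$ of $Z(z)e_1$ and $-Z(3z)e_1$ respectively;
\item[(ii)] $\int_0^{T_*}\|f\|_{L^2}\rd t\le C\sqrt w$;
\item[(iii)] $|u|+|\partial_zu|\le C$ and $\|u(t)\|_{H^2}\le w^{-K}$;
\item[(iv)] $|u_3|+|\partial_xu|+|\partial_tu|+|p|+|\nabla p|+|\int_{\mathcal C}u|\le w^{-K}\eps$.
\end{itemize}
\end{proposition}

Below, $O_*(A)$ denotes a quantity bounded by $Cw^{-C}A$, where $C$ does not depend on any of the parameters.

\subsection{The profiles and the Rayleigh equation}

For $0\le h\le1$ define $Z_h$ on $[-1,1]$ by
\[
Z_h(z)=\begin{cases}3z+2h,&-h\le z\le-h/3,\\ -3z,&|z|\le h/3,\\ 3z-2h,&h/3\le z\le h,\\ z,&h\le|z|\le1,\end{cases}
\]
and extend it by $Z_h(2-z)=Z_h(z)$ and periodicity. Then $Z_h$ has mean zero, $|\partial_hZ_h|\le2$, $Z_0=Z$, and $Z_1(z)=-Z(3z)$. There are at most ten corners in a period, and the values at the corners are $\pm h$ and $\pm1$. Let $U_h$ be the convolution of $Z_h$ with a standard even mollifier at scale $w$, supported in $[-w,w]$. It agrees with $Z_h$ at distance at least $w$ from the corners.

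Fix $h\in[20w,1]$ and write $U=U_h$. For $|c|\le h-10w$ the equation $U(z)=c$ has six solutions in a period, the \emph{critical layers}
\[
z_1=\frac{c-2h}3,\qquad z_2=-\frac c3,\qquad z_3=\frac{c+2h}3,\qquad z_{7-j}=2-z_j\quad(j=1,2,3).
\]
We put $z_7=z_1+4$ and $I_j=(z_j,z_{j+1})$. Within distance $2w$ of $z_j$ the profile $U$ is affine, with slope $\sigma_j=3(-1)^{j+1}$. On the support of $U''$ we have $|U-c|\ge4w$. So the potential
\[
V=\frac{U''}{U-c},
\]
taken to be zero where $U''=0$, is smooth and satisfies $|V|\le Cw^{-2}$.

We call a function of $z$, $c$, and possibly an angle $\theta$, \emph{tame} if it is smooth up to the boundary in each strip $\{z\in I_j(c)\}$ and each of its derivatives is $O_*(1)$. Here the constants may depend on the order of the derivative; only finitely many orders are used. The potential $V$ is tame.

\begin{lemma}\label{rayleigh}
For $n=1,2$ the Dirichlet problem for $-\phi''+(n^2+V)\phi=G$ on $I_j$ is uniquely solvable. The solution is tame if $G$ and the boundary values are tame.

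Let $g_j(c)=\phi'(z_j)$, where $\phi$ is the solution with $n=1$, $G=0$, $\phi(z_j)=0$, and $\phi(z_{j+1})=1$. Then $g_j$ and $1/g_j$ are tame.
\end{lemma}

\begin{proof}
The function $U-c$ has no zero in $I_j$ and solves $\phi''=V\phi$. So for $\phi\in C_c^\infty(I_j)$
\[
\int|\phi'|^2+V|\phi|^2=\int(U-c)^2\left|\Big(\frac{\phi}{U-c}\Big)'\right|^2\ge0 .
\]
Hence the problem with zero boundary values is uniquely solvable, and $\|\phi\|_{L^2}\le\|G\|_{L^2}$. General boundary values are handled by subtracting an affine function. Since $w\le|I_j|\le4$, the equation then bounds all $z$-derivatives by $O_*(1)$. To bound $c$-derivatives, map $I_j$ affinely onto $(0,1)$, differentiate the equation, and apply the same estimate. In particular $g_j$ is tame.

The solution of $\phi''=(1+V)\phi$ with $\phi(z_j)=0$ and $\phi'(z_j)=1$ takes the value $1/g_j$ at $z_{j+1}$. The potential is supported in at most ten intervals of length $2w$. Across each of these $|\phi|+w|\phi'|$ grows by a bounded factor, and between them $|\phi|+|\phi'|$ does. So $1/g_j=O_*(1)$, and therefore $1/g_j$ is tame.
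\end{proof}

\subsection{One sweep of the critical layers}

Choose a tame $\eta(c)\in[0,1]$ that equals one for $|c|\le h-12w$ and vanishes for $|c|\ge h-11w$. Define $F$ by
\[
F(z_j(c))=F_j\,\eta(c)^2,\qquad(F_1,\dots,F_6)=(2,0,-2,-2,0,2),
\]
and $F=0$ elsewhere. Then $F=\partial_hZ_h$ except within distance $Cw$ of the corners.

The next lemma changes the profile by $\kappa^2\eps F$, at a cost in force that is smaller by a factor $O_*(\kappa)$.

\begin{lemma}\label{sweep}
There is a constant $k_0\ge1$ such that, if $w$ is small, $0<\kappa\le w^{k_0}$, and $0<\eps\le\kappa^{12}$, then there is a solution on $[0,2/\eps]$ that starts at $Ue_1$, ends at $(U+\kappa^2\eps F)e_1$, and satisfies
\begin{gather*}
\|f(t)\|_{L^2}=O_*(\kappa^3\eps^2),\qquad\|u(t)\|_{H^2}=O_*(\kappa^{-3}),\qquad|\partial_z(u-Ue_1)|=O_*(\eps^{1/2}),\\
|u-Ue_1|+|\partial_xu|+|\partial_tu|+|p|+|\nabla p|=O_*(\eps).
\end{gather*}
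\end{lemma}

\begin{proof}
We use a wave with slowly increasing phase speed. Put
\[
c=\eps t-1,\qquad\theta=x-\int_0^tc\rd t',\qquad\text{so that}\qquad\partial_t=-c\,\partial_\theta+\eps\,\partial_c .
\]
The wave terms constructed below vanish for $|c|\ge h-11w$. In this proof $\langle\cdot\rangle$ is the average in $\theta$, and $[\cdot]$ is the value just above a critical layer minus the value just below it. The linearised Euler operator is
\[
Lv=(U-c)\partial_\theta v+v_3U'e_1,\qquad\text{with}\qquad\curl L\nabla^\perp\psi=(U-c)\,\partial_\theta(\Delta\psi-V\psi).
\]

\medskip\noindent\emph{Step 1: the wave.} Let $\psi_1=\operatorname{Re}(\phi\,\e^{\ri\theta})$, where $\phi''=(1+V)\phi$ on each $I_j$ and $\phi(z_j)=A_j$, with
\[
(A_1,\dots,A_6)=\eta(c)\Big(\frac1{g_1},\ \frac{4\ri}3,\ -\frac1{g_2},\ -\frac1{g_4},\ \frac{4\ri}3,\ \frac1{g_5}\Big),\qquad A_7=A_1 .
\]
The function $\psi_1$ is continuous and tame. In each strip the field $v=\nabla^\perp\psi_1$ satisfies
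\[
Lv+\nabla p_1=0,\qquad p_1=U'\psi_1-(U-c)\partial_z\psi_1 .
\]
The pressure $p_1$ is continuous across the layers, because $U=c$ there.

The stress $\tau=\langle v_1v_3\rangle=-\frac12\operatorname{Im}(\bar\phi\phi')$ is constant on $I_j$, where it equals $-\frac12g_j\operatorname{Im}(\bar A_jA_{j+1})$. Its six values are $\frac23\eta^2(-1,-1,0,1,1,0)$, and so $[\tau]=-F_j\eta^2/3$ at $z_j$. We let the profile change behind the moving layers by
\[
\bar u=\kappa^2\eps F(z)\,\mathbf 1_{\{U(z)<c\}} .
\]
Then $\partial_c\bar u=0$ within each strip, and at $z_j$
\begin{equation}\label{RH}
[\bar u]=\kappa^2\eps\,\sigma_j[\tau].
\end{equation}
This is the Rankine--Hugoniot condition for the mean momentum across a layer moving with speed $\eps/\sigma_j$.

\medskip\noindent\emph{Step 2: the flow between the layers.} Let $N=\partial_cv+\kappa\,v\cdot\nabla v$. Since $\curl v=V\psi_1$ in the strips, we have
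\[
\curl N=\partial_c(V\psi_1)-\tfrac\kappa2\,\partial_zV\,\partial_\theta(\psi_1^2),\qquad\langle N_1\rangle=\kappa\,\partial_z\tau=0 .
\]
So $\curl N$ and $N_1$ contain only the harmonics $\e^{\pm\ri\theta}$ and $\e^{\pm2\ri\theta}$, and $\curl N$ is supported where $|U-c|\ge4w$. Lemma \ref{rayleigh} therefore gives a tame $\psi_2$, with the same harmonics, such that
\[
(U-c)\,\partial_\theta(\Delta\psi_2-V\psi_2)=-\curl N,\qquad\psi_2|_{z_j^-}=0,\qquad\sigma_j\,\partial_\theta\psi_2|_{z_j^+}=[N_1].
\]
Put $\tilde v=\nabla^\perp\psi_2$ and $G=L\tilde v+N$. In each strip $G$ is curl free, with $\langle G_1\rangle=0$ and $\langle G_3\rangle=\kappa\,\partial_z\langle v_3^2\rangle$. Hence
\[
G=-\nabla p_2,\qquad p_2=-\partial_\theta^{-1}G_1-\kappa\langle v_3^2\rangle,
\]
where $\partial_\theta^{-1}$ is the primitive of mean zero. The boundary conditions give $[G_1]=-\sigma_j\partial_\theta[\psi_2]+[N_1]=0$, and $v_3$ is continuous. So $p_2$ is continuous across the layers.

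Define
\[
u^{\rm o}=(U+\bar u)e_1+\kappa\eps v+\kappa\eps^2\tilde v,\qquad p=\kappa\eps p_1+\kappa\eps^2p_2 .
\]
This $p$ is the final pressure. When we substitute into \eqref{euler} within the strips, the terms $\kappa\eps(Lv+\nabla p_1)$ and $\kappa\eps^2(G+\nabla p_2)$ vanish. Every other term either has a factor $\eps^3$ or is a product of $\bar u$ or $\partial_z\bar u$ with a wave term. So the corresponding force satisfies
\begin{equation}\label{outer}
f^{\rm o}=O_*(\eps^3+\kappa^3\eps^2)=O_*(\kappa^3\eps^2).
\end{equation}

\medskip\noindent\emph{Step 3: the interior of a layer.} The field $u^{\rm o}$ has a vortex sheet at each layer. We replace each sheet by a pattern of vorticity that the flow transports, to leading order. Fix $j$, write $\sigma=\sigma_j$, and set
\[
d=\eps^{1/2},\qquad y=z-z_j(c),\qquad Y=\frac{\sigma y}d,\qquad s=\theta+\kappa\sigma\psi_1 .
\]
We choose $k_0$ so that $|\partial_\theta s-1|\le1/2$. In the frame moving with the layer, the leading part of the velocity is
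\[
b=\Big(\sigma y+\kappa\eps v_1,\ \kappa\eps v_3-\frac\eps\sigma\Big)=\frac\eps\sigma\nabla^\perp\Big(\frac{Y^2}2+s\Big).
\]
Thus $b\cdot\nabla Y=-d\,\partial_\theta s$ and $b\cdot\nabla(Y^2/2+s)=0$. On functions of $(Y,s)$ we therefore have
\begin{equation}\label{transport}
b\cdot\nabla=d\,\partial_\theta s\,(Y\partial_s-\partial_Y).
\end{equation}

For integers $l\ne0$ and $Y>0$ define
\[
E_l(Y)=Y\int_Y^\infty\xi^{-2}\e^{\ri l\xi^2/2}\rd\xi .
\]
Integration by parts gives
\[
E_l'=\ri l\int_Y^\infty\e^{\ri l\xi^2/2}\rd\xi,\qquad E_l''=-\ri l\,\e^{\ri lY^2/2}=\ri l(YE_l'-E_l).
\]
So $E_l$ is smooth up to $Y=0$, with $|E_l'(0)|=(\pi|l|/2)^{1/2}$. Further integrations by parts give $|E_l^{(n)}(Y)|\le Cl^2(1+Y)^{n-2}$ for $0\le n\le3$.

The strength of the sheet is $\eps\rho+O_*(\eps^2)$, where $\rho=\kappa[\partial_z\psi_1]+[\bar u]/\eps$. On $y=0$ the map $\theta\mapsto s$ is a diffeomorphism of the circle, and we regard $\rho$ as a function of $s$. By \eqref{RH}, its mean with respect to $s$ is
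\[
\big\langle\rho\,(1+\kappa\sigma\partial_\theta\psi_1)\big\rangle=\frac{[\bar u]}\eps-\kappa^2\sigma[\tau]=0 .
\]
Hence $\rho=\sum_{l\ne0}\rho_l(c)\e^{\ri ls}$. The coefficients and their $c$-derivatives are $O_*(|l|^{-n})$ for each $n$. The real function
\[
P(Y,s,c)=-\sum_{l\ne0}\frac{\rho_l(c)}{6E_l'(0)}\,E_l(|Y|)\,\e^{\ri ls}
\]
is even in $Y$, and for $Y\ne0$ it satisfies
\begin{equation}\label{inner}
YP_{Ys}-P_{YY}-P_s=0 .
\end{equation}

With the cutoff $\chi$ from Lemma \ref{friction}, put
\[
\Phi=d^3\chi(y/r)\,P(Y,s,c),\qquad r=d^{2/3}\kappa^{-2}.
\]
Since $d\le\kappa^6$ we have $d\le r\le w$. So the corrections at different layers have disjoint supports, on which $U$ is affine. Writing $M=1+|Y|$, we have for $y\ne0$
\begin{equation}\label{Phi}
\partial_y^n\Phi=O_*(d^{3-n}M^{n-2}),\qquad0\le n\le3 .
\end{equation}
The same bounds hold after differentiation in $\theta$, or in $c$ at fixed $y$.

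Near the layer, let $\Psi=\int^z(U+\bar u)+\kappa\eps\psi_1+\kappa\eps^2\psi_2+\Phi$. Because $|Y|=3|y|/d$, we have $[\partial_y\Phi]=-\eps\rho+O_*(d^3)$, which cancels the sheet. The functions $\Phi$ and $P_{YY}$ do not jump. It follows that
\[
[\partial_y^n\Psi]=O_*(d^{4-n}),\qquad n=0,1,2,
\]
and likewise for the derivatives of these jumps in $\theta$ and $c$. We remove the jumps by adding
\[
\Theta=-\mathbf 1_{\{y>0\}}\,\chi(y/d)\sum_{n=0}^2[\partial_y^n\Psi]\frac{y^n}{n!}.
\]
This function is supported where $M\le4$, and it satisfies \eqref{Phi} with an extra factor $d$.

Let $W=\nabla^\perp(\Phi+\Theta)$, and define $u$ to be $u^{\rm o}$ plus the six fields $W$. Locally $u$ has a stream function that is $C^2$ and piecewise smooth. So $u$ is divergence free, Lipschitz in space and time, and in $H^2$ at each time. The stated pointwise bounds follow from \eqref{Phi}. The largest contribution to the $H^2$ norm is
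\[
\|\partial_y^3\Phi\|_{L^2}=O_*(r^{3/2}/d)=O_*(\kappa^{-3}).
\]

\medskip\noindent\emph{Step 4: the force in a layer.} Since $u$ and $p$ are Lipschitz, it suffices to compute $f$ for $y\ne0$. In the variables $(\theta,y,c)$ we have $\partial_t=\eps\partial_c-c\,\partial_\theta-(\eps/\sigma)\partial_y$. Hence
\begin{gather*}
f-f^{\rm o}=b\cdot\nabla W+\sigma W_3e_1+R,\\
R=\eps\partial_cW+\bar u\,\partial_\theta W+\kappa\eps^2\tilde v\cdot\nabla W+W\cdot\nabla(u^{\rm o}-Ue_1)+W\cdot\nabla W .
\end{gather*}
By \eqref{Phi},
\[
W_1=O_*(d^2/M),\qquad W_3=O_*(d^3/M^2).
\]
A $y$-derivative multiplies these bounds by $M/d$, and $M\le4/d$ on the support of $W$. So each term of $R$ is $O_*(d^4/M)$.

Since $b_1=O_*(dM)$ and $b_3=O_*(d^2)$, the operator $b\cdot\nabla$ multiplies the bounds by $dM$. Thus $b\cdot\nabla W_3=O_*(d^4/M)$. For the first component we write
\[
W_1=d^2\sigma\chi P_Y+d^3\chi\,\partial_ys\,P_s+d^3r^{-1}\chi'P+\partial_y\Theta,\qquad W_3=-d^3\chi\,\partial_\theta s\,P_s-\partial_\theta\Theta .
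\]
The second and fourth terms of $W_1$, and the last term of $W_3$, contribute $O_*(d^4/M)$ to the force. The terms that contain a derivative of $\chi(y/r)$ are supported where $M$ is comparable to $r/d$, and they contribute $O_*(d^5/r^2)$. By \eqref{transport} and \eqref{inner}, what remains is
\[
d^3\sigma\chi\,\partial_\theta s\,\big(YP_{Ys}-P_{YY}-P_s\big)=0 .
\]
All of these terms are supported in $|y|\le r$. Therefore
\[
\|f-f^{\rm o}\|_{L^2}=O_*\big(d^{9/2}+d^5r^{-3/2}\big)=O_*(\kappa^3\eps^2).
\]
Together with \eqref{outer}, this completes the proof.
\end{proof}

\subsection{Completing the fold}

\begin{proof}[Proof of Proposition \ref{fold}]
Take $\kappa=w^k$, where the constant $k\ge k_0$ is fixed below, and let $\eps\le\kappa^{12}$. Put $\lambda=\kappa^2\eps$, and choose an integer $n$ such that $h_0=1-n\lambda\in[20w,21w]$. We start from $U_{h_0}e_1$ and pass from $U_h$ to $U_{h+\lambda}$ in two moves, $n$ times in all.

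First we apply Lemma \ref{sweep} to reach $U_h+\lambda F$. The force used has norm $O_*(\kappa^3\eps)=O_*(\kappa\lambda)$ in $L^1_tL^2_x$.

Then we interpolate linearly, in unit time, to $U_{h+\lambda}$. This is a shear flow with $p=0$ and $f=\partial_tu$. The difference $U_{h+\lambda}-U_h-\lambda F$ is bounded by $4\lambda$, and it vanishes except within distance $Cw$ of the corners. So this move costs at most $C\lambda\sqrt w$.

Since $n\le1/\lambda$, the total cost is $O_*(\kappa)+C\sqrt w$, and the total time is at most $3\kappa^{-2}\eps^{-2}$. We fix $k$ so large that the terms $O_*(\kappa)$ and $O_*(\eps^{1/2})$ are at most $w$. Statements (i)--(iv) then follow from Lemma \ref{sweep}, for $K$ large enough.
\end{proof}

\section{Loss of energy on $D_+$}

We now perform infinitely many folds in finite time.

\begin{theorem}\label{loss}
Let $0\le\beta\le\alpha$ with $2\alpha+\beta<1$, and let $0<\mu\le1$. There is a bounded weak solution $u\in X^{\alpha,\beta}$ on $D_+\times[0,2]$, with smooth initial velocity, such that
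\[
\|f\|_{L^1(0,2;L^2)}\le\mu,\qquad\|u(t)\|_{L^2}\ge1\ \text{ for }t<1,\qquad u(t)=0\ \text{ for }t\ge1 .
\]
In particular $u$ does not conserve energy.

The solution is independent of $x_2$, is supported in $1\le x_3\le3$, and is Lipschitz on $D_+\times[0,t]$ for each $t<1$. If $\beta=0$ it can be chosen to be $C^\alpha$ in $x'$, uniformly in $x_3$ and $t$.
\end{theorem}

\begin{proof}
The hypothesis allows us to choose $\gamma$ with
\begin{equation}\label{gamma}
\max(0,3\alpha-1)<\gamma<\tfrac12(1-3\beta).
\end{equation}
If $\beta=0$ we also require $\gamma>\alpha$, which is possible since $\alpha<1/2$. For $q\ge q_0$, with $q_0$ large, put
\[
\Lambda_q=3^q,\qquad w_q=q^{-4},\qquad\eps_q=\Lambda_q^{-\gamma}.
\]
Let $(\mathsf u,\mathsf p,\mathsf f)$ be the solution given by Proposition \ref{fold} for $w_q$ and $\eps_q$.

\medskip\noindent\emph{The stages.} Let $\psi=-\partial_x^{-1}\mathsf u_3$, so that $\partial_z\psi$ is $\mathsf u_1$ minus its average in $x$. By (iv), $\psi$ and its first derivatives are at most $q^C\eps_q$. Choose $\zeta_q(x_3)$ supported in $[1,3]$ and equal to one on $[1+\Lambda_q^{-1},3-\Lambda_q^{-1}]$, with $|\zeta_q^{(n)}|\le C_n\Lambda_q^n$. During stage $q$, which starts at a time $t_q$, we set
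\[
u=\zeta_q\mathsf u+\Lambda_q^{-1}\zeta_q'\,\psi\,e_1,\qquad p=\zeta_q\mathsf p .
\]
Here $\mathsf u$, $\psi$, and $\mathsf p$ are evaluated at $(\Lambda_qx_1,\ \Lambda_qx_3+2q,\ \Lambda_q(t-t_q))$, and $u_2=0$. This field is divergence free. The stage lasts for a time at most $q^C\Lambda_q^{2\gamma-1}$, and during it
\begin{equation}\label{stage}
\begin{gathered}
|u|\le C,\qquad|\partial_3u|\le C\Lambda_q,\qquad\|\Delta u\|_{L^2}\le q^C\Lambda_q^2,\\
|u_3|+\Lambda_q^{-1}\big(|\partial_1u|+|\partial_tu|+|\nabla p|\big)\le q^C\eps_q .
\end{gathered}
\end{equation}

Where $\zeta_q=1$ the force is the rescaled $\Lambda_q\mathsf f$, whose norm in $L^1_tL^2_x$ is at most $C\sqrt{w_q}=Cq^{-2}$ by (ii). The rest of the support has measure $C/\Lambda_q$, and there $|f|\le q^C\Lambda_q\eps_q$ by \eqref{stage}. This part contributes at most $q^C\Lambda_q^{\gamma-1/2}$.

\medskip\noindent\emph{Joining the stages.} We have $-Z(z)=Z(z+2)$. So by (i) the final shear flow of stage $q$ and the initial shear flow of stage $q+1$ both lie within $C(w_q+\Lambda_q^{-1/2})$, in $L^2$, of
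\[
\mathbf 1_{[1,3]}(x_3)\,Z\big(\Lambda_{q+1}x_3+2(q+1)\big)\,e_1 .
\]
We join them by linear interpolation over a time $\Lambda_q^{-1}$, with $p=0$ and $f=\partial_tu$. The cost is the $L^2$ distance between them. The first line of \eqref{stage} continues to hold, and $u$ is independent of $x'$ during this time.

Since $\gamma<1/2$, the durations and the costs are summable. We take $q_0$ so large that the total duration is less than one, the total cost is at most $\mu$, and $\|u(t_{q_0})\|_{L^2}\ge2$. We choose $t_{q_0}$ so that $t_q\to1$. For $t\le t_{q_0}$ we let $u$ be the steady shear flow $u(t_{q_0})$, and for $t\ge1$ we set $u=0$ and $f=0$.

\medskip\noindent\emph{The loss of energy.} For $t<1$ the solution is Lipschitz and satisfies \eqref{balance}, so $\|u(t)\|_{L^2}\ge2-\mu\ge1$. On the other hand, $u(t)$ is built from bounded periodic functions whose periods tend to zero and whose means tend to zero by (iv). So $u(t)\rightharpoonup0$ as $t\uparrow1$, and $u$ is a weak solution on $[0,2]$. At $t=1$ the left-hand side of \eqref{balance} is zero, while the right-hand side is at least $1/2$.

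\medskip\noindent\emph{Regularity.} During stage $q$ the solution has period $2\pi/\Lambda_q$ in $x_1$. So \eqref{stage} gives
\[
|\delta_yu|\le q^C\Lambda_q^{\alpha-\gamma}|y|^\alpha\quad(y_3=0),\qquad|\delta_{ae_3}u|\le C\Lambda_q^\beta a^\beta .
\]
Cubing and integrating in time, we see that the $X^{\alpha,\beta}$ norm is finite provided that
\[
\sum_qq^C\big(\Lambda_q^{3\alpha-\gamma-1}+\Lambda_q^{3\beta+2\gamma-1}\big)<\infty,
\]
and this holds by \eqref{gamma}. If $\gamma>\alpha$ then the tangential bound is uniform in $q$.
\end{proof}

This solution is an inviscid limit, and the missing energy is dissipated by viscosity.

\begin{theorem}\label{anomaly}
Let $u$ and $f$ be the solution and force just constructed. There are $\nu_n\to0$ and strong no-slip solutions $u^n$ of the Navier--Stokes equations on $D_+\times[0,2]$, with $u^n(0)=u(0)$ and forces $f^n\to f$ in $L^1(0,2;L^2)$, such that $u^n$ is bounded in $X^{\alpha,\beta}$, $u^n\to u$ in $L^3$, and
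\[
\liminf_{n\to\infty}\nu_n\int_0^2\|\nabla u^n\|_{L^2}^2\rd t\ge\tfrac12 .
\]
\end{theorem}

\begin{proof}
Choose $\gamma'$ with $2\gamma<\gamma'<1-3\beta$, and put $\nu_n=\Lambda_n^{-1-\gamma'}$. For $t\le t_n$ let $u^n=u$ and $f^n=f-\nu_n\Delta u$. By \eqref{stage},
\[
\nu_n\int_0^{t_n}\|\Delta u\|_{L^2}\rd t\le C\nu_n+n^C\Lambda_n^{2\gamma-\gamma'}\to0 .
\]
For $t>t_n$ let $f^n=0$. Then $f^n\to f$ in $L^1(0,2;L^2)$.

At time $t_n$ we have $u=G(x_3)e_1$, where $G$ is $\zeta_n$ times a function of mean zero and period $4/\Lambda_n$. We continue $u^n$ as a shear flow by solving the heat equation for the odd extension of $G$. This extension is bounded by $C$, its derivative is bounded by $C\Lambda_n$, and it has a primitive that is supported in $[-3,3]$ and bounded by $C/\Lambda_n$. So for $p=2,3$ and $t\ge t_n$
\[
\|u^n(t)\|_{L^p}+\Lambda_n^{-1}\|\partial_3u^n(t)\|_{L^p}\le C\big(1+\Lambda_n^{1-\gamma'}(t-t_n)\big)^{-1/2}.
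\]
Hence the interval $[t_n,2]$ contributes at most $C\Lambda_n^{3\beta+\gamma'-1}\to0$ to the cube of the $X^{\alpha,\beta}$ norm. This proves the uniform bound and the convergence. Moreover $\|u^n(2)\|_{L^2}\to0$, while $\|u^n(t_n)\|_{L^2}\ge1$. The energy equality on $[t_n,2]$ gives the lower bound on the dissipation.
\end{proof}

Finally we return to the torus, where all three directions can be treated separately.

\begin{corollary}\label{three}
Let $1\ge\alpha_1\ge\alpha_2\ge\alpha_3\ge0$. Consider weak solutions $u\in L^3$ on $\T^3$, with force in $L^1(0,T;L^2)$, such that
\[
\|\delta_{ae_i}u\|_3\le C|a|^{\alpha_i},\qquad i=1,2,3 .
\]
If $2\alpha_2+\alpha_3>1$ then all of them conserve energy. If $2\alpha_2+\alpha_3<1$ then some do not, with arbitrarily small force.
\end{corollary}

\begin{proof}
Such solutions lie in $X^{\alpha_2,\alpha_3}$, so the first claim follows from Theorem \ref{free} as in the proof of Theorem \ref{wall}. For the second, extend the solution of Theorem \ref{loss} periodically in $x_3$ and interchange the first two coordinates. The result is independent of $x_1$.
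\end{proof}

\section{Conclusion}

For the Euler equations with forces in $L^1(0,T;L^2)$, Onsager's exponent is the isotropic point of the critical line
\[
2\alpha+\beta=1,\qquad0\le\beta\le\alpha .
\]
At the other end of this line, half a derivative along the wall replaces all regularity across it. Above the line, energy is conserved with no hypothesis at the wall, and for $\beta>0$ the dissipation of no-slip solutions vanishes with the viscosity. Below it, both conclusions fail. The positive results do not use the dimension and the examples are planar, so the same holds on $\T^{n-1}\times\R_+$ for every $n\ge2$.

We have not decided whether the force can be removed when $1/3<\alpha<1/2$, or what happens on the critical line when \eqref{cond1} fails. The extension to curved boundaries is also open.

\begin{thebibliography}{99}
\bibitem[Bardos \& Titi(2018)]{BT} C. Bardos \& E.S. Titi. Onsager's conjecture for the incompressible Euler equations in bounded domains. \emph{Arch. Ration. Mech. Anal.} 228 (2018), 197--207.
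\bibitem[Bardos et al.(2019)]{BTW} C. Bardos, E.S. Titi, \& E. Wiedemann. Onsager's conjecture with physical boundaries and an application to the vanishing viscosity limit. \emph{Comm. Math. Phys.} 370 (2019), 291--310.
\bibitem[Bernstein et al.(1957)]{BGK} I.B. Bernstein, J.M. Greene, \& M.D. Kruskal. Exact nonlinear plasma oscillations. \emph{Phys. Rev.} 108 (1957), 546--550.
\bibitem[Boutros et al.(2022)]{BMT} D.W. Boutros, S. Markfelder, \& E.S. Titi. On energy conservation for the hydrostatic Euler equations: an Onsager conjecture. arXiv:2208.08334.
\bibitem[Bru\`e et al.(2024)]{BCCDS} E. Bru\`e, M. Colombo, G. Crippa, C. De Lellis, \& M. Sorella. Onsager critical solutions of the forced Navier--Stokes equations. \emph{Commun. Pure Appl. Anal.} 23 (2024).
\bibitem[Bru\`e \& De Lellis(2023)]{BD} E. Bru\`e \& C. De Lellis. Anomalous dissipation for the forced 3D Navier--Stokes equations. \emph{Comm. Math. Phys.} 400 (2023), 1507--1533.
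\bibitem[Chen et al.(2020)]{CLW} R.M. Chen, Z. Liang, \& D. Wang. A Kato-type criterion for vanishing viscosity near the Onsager's critical regularity. arXiv:2007.12746.
\bibitem[Cheskidov et al.(2008)]{CCFS} A. Cheskidov, P. Constantin, S. Friedlander, \& R. Shvydkoy. Energy conservation and Onsager's conjecture for the Euler equations. \emph{Nonlinearity} 21 (2008), 1233--1252.
\bibitem[Constantin et al.(1994)]{CET} P. Constantin, W. E, \& E.S. Titi. Onsager's conjecture on the energy conservation for solutions of Euler's equation. \emph{Comm. Math. Phys.} 165 (1994), 207--209.
\bibitem[Demmel \& Wiedemann(2026)]{DW} J. Demmel \& E. Wiedemann. Energy rigidity and weak-strong uniqueness for the 2D anisotropic Navier--Stokes equations. arXiv:2608.19931.
\bibitem[Drivas \& Nguyen(2018)]{DN} T.D. Drivas \& H.Q. Nguyen. Onsager's conjecture and anomalous dissipation on domains with boundary. \emph{SIAM J. Math. Anal.} 50 (2018), 4785--4811.
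\bibitem[Duchon \& Robert(2000)]{DR} J. Duchon \& R. Robert. Inertial energy dissipation for weak solutions of incompressible Euler and Navier--Stokes equations. \emph{Nonlinearity} 13 (2000), 249--255.
\bibitem[Eliassen \& Palm(1961)]{EP} A. Eliassen \& E. Palm. On the transfer of energy in stationary mountain waves. \emph{Geofys. Publ.} 22 (1961), 1--23.
\bibitem[Eyink(1994)]{E} G.L. Eyink. Energy dissipation without viscosity in ideal hydrodynamics I. \emph{Physica D} 78 (1994), 222--240.
\bibitem[Giri \& Radu(2024)]{GR} V. Giri \& R.-O. Radu. The Onsager conjecture in 2D: a Newton--Nash iteration. \emph{Invent. Math.} 238 (2024), 691--768.
\bibitem[Haynes \& Cowley(1986)]{HC} P.H. Haynes \& S.J. Cowley. The evolution of an unsteady translating nonlinear Rossby-wave critical layer. \emph{Geophys. Astrophys. Fluid Dyn.} 35 (1986), 1--55.
\bibitem[Isett(2018)]{I} P. Isett. A proof of Onsager's conjecture. \emph{Ann. of Math.} 188 (2018), 871--963.
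\bibitem[Kato(1984)]{K} T. Kato. Remarks on zero viscosity limit for nonstationary Navier--Stokes flows with boundary. In \emph{Seminar on Nonlinear Partial Differential Equations}, Springer, 1984, 85--98.
\bibitem[Liang(2026)]{L} S. Liang. An anisotropic Onsager criterion for the two-dimensional Navier--Stokes equations with horizontal viscosity. arXiv:2609.11488.
\bibitem[Onsager(1949)]{O} L. Onsager. Statistical hydrodynamics. \emph{Nuovo Cimento} 6, Suppl. 2 (1949), 279--287.
\bibitem[Robinson et al.(2016)]{RRS} J.C. Robinson, J.L. Rodrigo, \& J.W.D. Skipper. Energy conservation in the 3D Euler equations on $\T^2\times\R_+$. arXiv:1611.00181.
\bibitem[Shvydkoy(2009)]{Sh} R. Shvydkoy. On the energy of inviscid singular flows. \emph{J. Math. Anal. Appl.} 349 (2009), 583--595.
\bibitem[Wang et al.(2025)]{WWY} Y. Wang, W. Wei, \& Y. Ye. On anisotropic energy conservation criteria of incompressible fluids. arXiv:2509.08348.
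\end{thebibliography}

\end{document}
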